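# A short proof of localization in twisted equivariant cohomology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu and Uribe proved an Atiyah–Bott localization formula for the equivariant cohomology of a torus action twisted by a closed equivariant 3-form. We prove it from the Poincaré lemma and one explicit form, $(f+d_T((1-\chi)\lambda))^N$. The proof uses no exact sequence, spectral sequence or Thom isomorphism, and it does not assume the untwisted localization theorem. It also gives explicit denominators.

## 1. The theorem

Let a compact torus $T$ act smoothly on a manifold $M$, which need not be compact or orientable. Let $i:F\to M$ be the inclusion of the fixed set, and let $\mathfrak t_m\subset\mathfrak t$ be the Lie algebra of the stabilizer $T_m$ of a point $m$. A basis of $\mathfrak t$ gives coordinates $u_1,\dots,u_r$ on $\mathfrak t$ and vector fields $X_1,\dots,X_r$ on $M$. Put

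$$A(M)=\Omega(M;\mathbb C)^T[[u_1,\dots,u_r]],\qquad \iota=\sum_j u_j\iota_{X_j},\qquad d_T=d-\iota .$$

We call elements of $A(M)$ *forms* and omit wedge signs. The variables $u_j$ are even.

Fix a $d_T$-closed equivariant 3-form $\alpha=H+\sum_j u_j\zeta_j$, where $H$ is an invariant 3-form and the $\zeta_j$ are invariant 1-forms. The *twisted equivariant cohomology* $H_T(M;\alpha)$ is the cohomology of $D=d_T-\alpha$ on $A(M)$. Note that

$$D(\eta x)=\eta\,Dx\ \text{ if $\eta$ is even and } d_T\eta=0,\qquad D(\beta x)=(d_T\beta)\,x\ \text{ if } Dx=0. \tag{1}$$

**The push-forward.** Identify an invariant tubular neighbourhood $U$ of $F$ with the normal bundle, with projection $\pi:U\to F$. The fibres are representations of $T$ without nonzero fixed vectors, so the bundle has even rank and is orientable. Fix an orientation.

Call a form on $U$ *proper* if its support is closed in $M$ and $\pi$ is proper on that support. For compact $M$, this just means compact support. A proper form can be extended by zero to $M$ and integrated along the fibres. Its product with any form on $U$ is proper.

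Let $\tau$ be an equivariant Thom form: an even, proper, $d_T$-closed form with fibre integral $\pi_*\tau=1$. (See [MQ] or [GS, Ch. 10]. Rescaling the fibres brings the support as close to $F$ as needed.) Then $\varepsilon=i^*\tau$ represents the equivariant Euler class.

Let $\sigma$ be any equivariant 2-form on $U$ with

$$d_T\sigma=\alpha-\pi^*i^*\alpha,\qquad i^*\sigma=0. \tag{2}$$

Lemma 2 constructs one. The series $e^\sigma$ lies in $A(U)$, because $\sigma$ is an ordinary 2-form plus a term linear in $u$. The push-forward of [HU, §7.2] is

$$i_*:H_T(F;i^*\alpha)\to H_T(M;\alpha),\qquad i_*a=\tau\,e^{\sigma}\,\pi^*a .$$

The normalization $i^*\sigma=0$ is implicit in [HU] and explicit in [BL].

**Theorem.** *Let $f\in\mathbb C[u]$ be a nonzero polynomial that vanishes on $\mathfrak t_m$ for every $m\notin F$. Let $N$ be an integer with $2N>\dim M$.*

**(a)** *There is a $\mathbb C[[u]]$-linear map $J:H_T(F;i^*\alpha)\to H_T(M;\alpha)$ with $i^*J=f^N$ and $Ji^*=f^N$.*

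**(b)** *There is an even $d_T$-closed form $q$ on $F$ such that $q\varepsilon-f^N$ is $d_T$-exact.*

**(c)** *After $f$ is inverted, $i^*$ and $i_*$ are isomorphisms, the Euler class is invertible, and every $x\in H_T(M;\alpha)[f^{-1}]$ satisfies*

$$x=i_*\big(\varepsilon^{-1}\,i^*x\big)=\sum_{Z}i^Z_*\big(\varepsilon_Z^{-1}\,i_Z^*x\big), \tag{3}$$

*where $Z$ runs over the components of $F$.*

If there are infinitely many components, the sum is taken on forms, where it is locally finite.

Hu and Uribe work with finitely many stabilizers, which is automatic when $M$ is compact. In that case $f$ exists: for each $\mathfrak t_m\ne\mathfrak t$ choose a nonzero linear form vanishing on it, and take the product. So (c) contains their localization theorem [HU, Theorem 7.2.5]. Section 4 recovers their statements about supports and about Courant algebroids.

## 2. Earlier proofs, and what is new

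For $\alpha=0$, formula (3) is due to Atiyah and Bott [AB]. Its integrated version is also due to Berline and Vergne [BV].

Hu and Uribe's proof of the twisted formula has three stages.

1. They establish Mayer–Vietoris sequences, exact sequences of pairs, and excision for the twisted theory.
2. They deduce a twisted Thom isomorphism from the untwisted one, by comparing spectral sequences of complete filtrations.
3. They combine these with two results quoted from the untwisted theory: that $H_T(M\setminus F)$ is torsion, and that the Euler class is invertible after localization.

Baird and Lin [BL, §2] shortened the second stage by showing that twisting preserves quasi-isomorphisms of modules over the Cartan algebra. They still use the untwisted Thom isomorphism. Like [L] and [CHU], they refer to [HU] for localization itself. For circle actions, Han and Mathai [HM1, HM2] prove by a direct argument with forms and homotopies that restriction is an isomorphism in a related periodic twisted theory.

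In the untwisted theory there is also a direct method. It goes back to Bott [Bo] and [BV], and it inverts $d_T\lambda$ off the fixed set for an invariant 1-form $\lambda$. Paradan [P1; P2, §1.5] used it to represent the class $1$ by a form supported near the fixed set, and obtained an inverse of the Euler class from that form. We borrow both of these ideas.

For tori of rank greater than one, however, inverting polynomials in $u$ does not suffice to invert $d_T\lambda$ [P2, §1.4]. One must evaluate at a point of $\mathfrak t$ or use generalized functions on $\mathfrak t$. Formal power series can neither be evaluated at a nonzero point nor be multiplied by such generalized functions, and the twisted theory has formal power series as coefficients.

**What is new here is the proof.** Its main step is to let $\lambda$ depend polynomially on $u$ and solve $\iota\lambda=f$ exactly off $F$. This equation is linear over functions, so local solutions patch by a partition of unity. Then $f+d_T\lambda=d\lambda$ is nilpotent, and raising it to a power replaces inverting $d_T\lambda$. The resulting form replaces all three stages above, including the untwisted results they quote.

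We use only the following standard tools.

- Closed invariant submanifolds have invariant tubular neighbourhoods, and invariant open covers have invariant partitions of unity [Br, Ch. VI].
- The homotopy formula for the de Rham differential.
- Fibre integration of proper forms commutes with $d_T$ and satisfies $\pi_*(\eta\,\pi^*a)=(\pi_*\eta)\,a$ [GS, Ch. 10].

The Thom form is needed to define $i_*$, and only its defining properties enter the proof.

## 3. The proof

**Lemma 1.** *There is an even form $P=f^N+d_T\beta\in A(M)$ that equals $f^N$ near $F$ and is the extension by zero of a proper form on $U$.*

*Proof.* We first find an invariant 1-form $\lambda$ on $M\setminus F$, with coefficients depending on $u$, such that

$$\iota\lambda=f. \tag{4}$$

Let $m\notin F$. Since $f$ vanishes on the subspace $\mathfrak t_m$, we can write $f=\sum_k f_k\ell_k$, where the $f_k$ are polynomials and the $\ell_k$ are linear forms vanishing on $\mathfrak t_m$. Each $\ell_k\in(\mathfrak t/\mathfrak t_m)^*$ defines an invariant 1-form $\theta_k$ on the orbit $T\cdot m\cong T/T_m$, with $\iota\theta_k=\ell_k$. So $\sum_k f_k\theta_k$ solves (4) on the orbit. Its pull-back under the equivariant projection of a tubular neighbourhood of the orbit solves (4) on that neighbourhood. Since $\iota$ is linear over functions, an invariant partition of unity on $M\setminus F$ combines these local solutions into $\lambda$.

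Choose an invariant smooth function $\chi$ on $M$ that equals $1$ near $F$ and whose support lies in the unit disc bundle of $U$. Then $(1-\chi)\lambda$ extends by zero over $F$. Define

$$P=\Big(f+d_T\big((1-\chi)\lambda\big)\Big)^{N}.$$

By the binomial theorem, $P-f^N$ is $d_T$-exact. Near $F$ we have $P=f^N$. Outside the support of $\chi$, equation (4) gives

$$P=(f+d\lambda-\iota\lambda)^N=(d\lambda)^N=0,$$

because $2N>\dim M$. So $P$ is proper. ∎

**Lemma 2 (Poincaré lemma).** *A form $\sigma$ satisfying (2) exists. For any such $\sigma$, the map $e^\sigma\pi^*:A(F)\to A(U)$ commutes with the twisted differentials, and every $D$-closed $x\in A(U)$ can be written as*

$$x=e^\sigma\pi^*i^*x+Dy,\qquad y\in A(U).$$

*Proof.* Put $\alpha_0=\pi^*i^*\alpha$ and $D_0=d_T-\alpha_0$. Let $\mu:[0,1]\times U\to U$ be the map $\mu(t,v)=tv$, and let

$$h\omega=\int_0^1\iota_{\partial_t}\mu^*\omega\;dt$$

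be the usual homotopy operator, applied to each coefficient of $\omega$. It satisfies $dh+hd=1-\pi^*i^*$ and $i^*h=0$.

Since $\mu$ is equivariant, $h$ preserves $A(U)$ and anticommutes with $\iota$. Since $\pi\mu(t,v)=\pi(v)$, it also anticommutes with multiplication by the odd form $\alpha_0$. Hence

$$d_Th+hd_T=D_0h+hD_0=1-\pi^*i^*. \tag{5}$$

In particular, $\sigma=h\alpha$ satisfies (2).

For any $\sigma$ satisfying (2), we have $De^\sigma=e^\sigma D_0$ as operators, so $e^\sigma\pi^*$ is a chain map. If $Dx=0$, then $e^{-\sigma}x$ is $D_0$-closed and restricts to $i^*x$. Apply (5) to $e^{-\sigma}x$ and multiply by $e^\sigma$. This gives the stated formula with $y=e^\sigma h(e^{-\sigma}x)$. ∎

*Proof of the Theorem.*

(a) Define $Ja=Pe^\sigma\pi^*a$, extended by zero. By (1) and Lemma 2, $J$ is a chain map, and for the same reason so is $i_*$. Since $i^*P=f^N$ and $i^*\sigma=0$, we have $i^*J=f^N$.

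Let $x\in A(M)$ be $D$-closed. Apply Lemma 2 to $x|_U$ and multiply by $P$. This gives, on all of $M$,

$$Px=Ji^*x+D(Py).$$

On the other hand, Lemma 1 and (1) give $Px=f^Nx+D(\beta x)$. So $Ji^*=f^N$ in cohomology.

(b) Put $q=\pi_*P$, an even $d_T$-closed form. By (5), $\tau=\pi^*\varepsilon+d_Th\tau$. Expanding the product $P\tau$ first by this formula and then by $P=f^N+d_T\beta$, we get

$$P\,\pi^*\varepsilon+d_T(P\,h\tau)=P\tau=f^N\tau+d_T(\tau\beta).$$

The forms $P\,h\tau$ and $\tau\beta$ are proper, so we may integrate along the fibres:

$$q\varepsilon-f^N=d_T\,\pi_*(\tau\beta-P\,h\tau).$$

(c) Invert $f$. By (a), $i^*$ is an isomorphism. By (b), the class of $\varepsilon$ is invertible, with inverse $q/f^N$. The definition of $i_*$ gives $i^*i_*a=\varepsilon a$, so $i_*$ is an isomorphism too. Both sides of (3) restrict to $i^*x$, and therefore they are equal. ∎

## 4. Complements

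### Supports

Before localization, (a) shows that $f^N$ kills the kernel and cokernel of $i^*$. It also kills the kernel of $i_*$, since $f^Na=q\,i^*i_*a$ in cohomology. The class $f^Nx-i_*(q\,i^*x)$ lies in the kernel of $i^*$, so

$$f^{2N}x=i_*\big(f^Nq\,i^*x\big)\quad\text{in }H_T(M;\alpha).$$

Thus $f^{2N}$ kills the cokernel of $i_*$.

Suppose there are finitely many $\mathfrak t_m$, and let $S=\bigcup_{m\notin F}\mathfrak t_m\otimes\mathbb C$. For any $\xi\in(\mathfrak t\otimes\mathbb C)\setminus S$, the linear factors of $f$ can be chosen nonzero at $\xi$. So all four kernels and cokernels have support in $S$, as stated in [HU, §7.2].

### Extended actions on exact Courant algebroids

Hu and Uribe apply their theorem to *extended equivariant cohomology*. For completeness we give the translation, which is a known computation [HU, §5.4; CHU, §4].

An isotropic splitting identifies an exact Courant algebroid with $TM\oplus T^*M$, with bracket twisted by a closed 3-form $H$. An isotropic extended action of $T$ is generated by sections $X_\xi+\zeta_\xi$, linear in $\xi\in\mathfrak t$, with $\zeta_\xi(X_\xi)=0$. Its complex consists of the series in $\Omega(M;\mathbb C)[[u]]$ killed by all the operators

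$$\mathcal L_{X_\xi}+(d\zeta_\xi-\iota_{X_\xi}H)\wedge ,$$

and its differential is $d-H-\sum_ju_j(\iota_{X_j}+\zeta_j)$.

Isotropic splittings form an affine space, so averaging over $T$ gives a splitting preserved by the action. For this splitting, $d\zeta_\xi=\iota_{X_\xi}H$. The complex is then $(A(M),\,d_T-\alpha)$ with $\alpha=H+\sum_j u_j\zeta_j$, and

$$d_T\alpha=dH+\sum_ju_j(d\zeta_j-\iota_{X_j}H)-\sum_{j,k}u_ju_k\,\zeta_j(X_k)=0 .$$

It remains to check that $\alpha$ is invariant. Applying $d_T$ once more and evaluating at $\xi$ gives $\mathcal L_{X_\xi}(H+\zeta_\xi)=0$. So $H+\zeta_\xi$ is $T$-invariant whenever $\exp(\mathbb R\xi)$ is dense in $T$, and hence for all $\xi$ by continuity. The extended equivariant cohomology is therefore $H_T(M;\alpha)$, and the Theorem applies to it.

Suppose in addition that $i^*\zeta_j=dg_j$ for all $j$. Then multiplication by $\exp(\sum_j u_jg_j)$ identifies the complex of $F$ twisted by $i^*H$ with the one twisted by $i^*\alpha$. This gives Hu and Uribe's corollary

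$$H_T(M;\alpha)[f^{-1}]\cong H(F;i^*H)[[u]]\,[f^{-1}].$$

### The best exponent

The Theorem also holds when $2N=\dim M$. Indeed, $\iota\,d\lambda=-d\,\iota\lambda=0$, so

$$f\,(d\lambda)^N=\iota\big(\lambda\,(d\lambda)^N\big)=0$$

by degree. As $f\neq0$, we still have $(d\lambda)^N=0$, which is all that Lemma 1 needs.

The resulting exponent $\lceil\frac12\dim M\rceil$ cannot be lowered in general. Take $T=S^1$, $\alpha=0$ and $f=u$. For the Hopf action on $S^{2n-1}$, the fixed set is empty and the cohomology is $\mathbb C[u]/(u^n)$, so (a) requires $N\ge n$. For the scalar action on $\mathbb C^n$, the Euler class is a nonzero multiple of $u^n$, so (b) requires $N\ge n$.

### The hypothesis on stabilizers

Some hypothesis is needed. If a polynomial is $d_T$-exact, its 0-form component at $m$ shows that it vanishes on $\mathfrak t_m$. Now let $M$ be the disjoint union of the orbits $T^2/K$ for infinitely many distinct circle subgroups $K$. Then $F$ is empty, but no nonzero polynomial kills $1\in H_{T^2}(M;0)$.

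### Nonabelian groups

The Theorem holds for any compact connected group $G$, with $F=M^G$ and coefficients in the invariant formal series on $\mathfrak g$. The hypothesis is that $f$ is a nonzero *invariant* polynomial vanishing on $\mathfrak g_m$ for all $m\notin F$. Two points of the proof need comment.

First, $f$ does not vanish identically on the Lie algebra of a maximal torus $T$. So $F=M^T$, and the normal bundle again has even rank and is orientable.

Second, writing $f=\sum_k f_k\ell_k$ as in Lemma 1 gives a polynomial map $\lambda_m:\mathfrak g\to T_m^*(G\cdot m)$ with $\langle\lambda_m(\xi),X_\xi(m)\rangle=f(\xi)$. Since $f$ is invariant, averaging $\lambda_m$ over $G_m$ preserves this identity. The average extends equivariantly to a solution of (4) on the orbit. The rest of Section 3 is unchanged.

Without such an $f$, localization to $M^G$ can fail. For example, $SO(3)$ acts on $S^2$ with no fixed point, yet the class $1$ is not torsion.
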